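# A short proof of the Schauder estimates for quasilinear discrete parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki and Sethuraman proved supremum and Hölder bounds, uniform in the mesh, for the first and second differences of solutions of $\partial_tu=\Delta\varphi(u)+Kf(u)$ on a discrete torus, together with the underlying linear Schauder estimates. We give a short, self-contained proof. One algebraic identity supplies everything needed about the heat semigroup, and one Duhamel argument gives both Schauder estimates. An elementary comparison argument replaces Nash's continuity theorem. We also obtain the sharp orders $\sqrt K$ and $K$ for the first and second differences.

## 1. Introduction

### 1.1 Setting

Functions live on $h\mathbb Z^n$ and have period $Nh$ in each coordinate. **No constant depends on $h>0$ or on $N\in\mathbb N$.** The torus of [FS] is the case $h=1/N$. Since all $h$ are allowed, we may freely rescale $v(t,x)$ to $v(r^2t,rx)$. This multiplies source terms by $r^2$.

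For $e\in E=\{\pm e_1,\dots,\pm e_n\}$ put $\tau_ev(x)=v(x+he)$ and $\nabla_e=(\tau_e-1)/h$. Write
$$\nabla_i=\nabla_{e_i},\qquad \nabla_i^*=\nabla_{-e_i}=-\tau_{-e_i}\nabla_i,\qquad \Delta=-\sum_i\nabla_i^*\nabla_i .$$
The array of all $k$-fold differences in directions from $E$ is $\nabla^kv$. Arrays carry the maximum norm.

For $X=(t,x)$ and $Y=(t',y)$ let $|X-Y|=\max(|t-t'|^{1/2},|x-y|)$. We write $\|\cdot\|$ for the supremum norm, and $\|\cdot\|_I$ when time is restricted to an interval $I$. For $0<\alpha<1$, with all times in $I$, set
$$[v]_{\alpha,I}=\sup\frac{|v(X)-v(Y)|}{|X-Y|^\alpha},\qquad [v]_{1+\alpha,I}=[\nabla v]_{\alpha,I}+\sup\frac{|v(t,x)-v(t',x)|}{|t-t'|^{(1+\alpha)/2}}.$$

The quasilinear equation is
$$\partial_tu=\Delta\varphi(u)+Kf(u)\quad\text{on }[0,T],\qquad K>0. \tag{Q}$$
As in [FS], $u$ takes values in a fixed interval $U=[u_-,u_+]$, on which $f$ is $C^1$ and $\Lambda^{-1}\le\varphi'\le\Lambda$. We put $\psi=\varphi(u)$.

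The linear equations are $\partial_tv=\mathcal L_av+g$, where either
$$\mathcal L_av=-\sum_i\nabla_i^*(a_i\nabla_iv) \tag{D}$$
or $v=(\nabla_1\chi,\dots,\nabla_n\chi)$ is a gradient and
$$(\mathcal L_av)_j=-\nabla_j\Big(a\sum_i\nabla_i^*v_i\Big)=\nabla_j(a\Delta\chi). \tag{N}$$
The coefficients $a_i(t,x)$ and $a(t,x)$ always lie in $[\Lambda^{-1},\Lambda]$. Coefficients and sources are piecewise continuous in $t$, and solutions are continuous and piecewise $C^1$. At a break point the equation is read from the left.

### 1.2 Previous results

Schauder estimates for linear difference equations go back to Thomée [T] and Brandt [B]. The estimates considered here are due to Funaki and Sethuraman [FS], and I know of no other proof of them. Their linear results are restated as Corollary 5 below.

For (Q), let $\sigma\in(0,1)$ be the exponent in the discrete Nash estimate [GOS], and set
$$K_*=K+1,\qquad K_0=K_*+\|u(0)\|_{C^2},\qquad \bar K_0=K_*+\|u(0)\|_{C^4},$$
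with discrete $C^k$ norms. They prove the following bounds on $[t,T]$, up to constants that depend on $T$.

| Quantity | Bounded data (Cor. 4.3, 5.8) | $C^2$ data (Cor. 4.4, 5.9) | $C^4$ data, $\varphi\in C^5$ (Cor. 5.10) |
|---|---|---|---|
| $\nabla u$ | $K_*^{1/\sigma}t^{-1/2}$ | $K_0^{1/\sigma}$ | |
| $[u]_{1+\sigma}$ | $K_*^{1+1/\sigma}t^{-(1+\sigma)/2}$ | $K_0^{1+1/\sigma}$ | |
| $\nabla^2u,\ \nabla^2\psi$ | $K_*^{2/\sigma}t^{-1}$ | $K_0^{2/\sigma}t^{-1/2}$ | $\bar K_0^{2/\sigma}+\cdots$ |
| $[\nabla\psi]_{1+\sigma}$ | $K_*^{1+2/\sigma}t^{-1-\sigma/2}$ | $K_0^{1+2/\sigma}t^{-(1+\sigma)/2}$ | $\bar K_0^{1+2/\sigma}+\cdots$ |
| $[\nabla^2u]_\sigma$ | $K_*^{3/\sigma}t^{-3/2}$ | $K_0^{3/\sigma}t^{-(1+\sigma)/2}$ | $\bar K_0^{3/\sigma}+\cdots$ |

The dots are further positive terms, containing powers of $\|u(0)\|_{C^4}$ up to the 48th. For bounded and $C^2$ data, $\varphi\in C^2$ suffices except in the last row, which uses $\varphi\in C^3$. The authors remark that one would expect $\nabla u=O(\sqrt K)$ and $\nabla^2u=O(K)$.

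### 1.3 Results

Fix any $\alpha\in(0,1)$.

**Theorem 1.** *Let $v$ solve (D) or (N) on $J=[t_0,T]$. Let $r>0$ satisfy $r^\alpha[a]_{\alpha,J}\le A_0$, and put $I=[t_0+r^2,T]$. Then, with $C=C(n,\Lambda,\alpha,A_0)$,*
$$r\|\nabla v\|_I+r^{1+\alpha}[v]_{1+\alpha,I}\le C\big(\|v\|_J+r^2\|g\|_J\big), \tag{1}$$
$$r\|\nabla v\|_J\le C\big(\|v\|_J+r^2\|g\|_J+r\|\nabla v(t_0)\|\big). \tag{2}$$

**Theorem 2.** *Let $u$ solve (Q) with $\varphi\in C^2(U)$, and put $\mu_k=\sqrt K+\max_{1\le j\le k}\|\nabla^ju(0)\|^{1/j}$. For $0<t\le T$, consider any of the following three cases:*

- *(i) $I=[t,T]$ and $\mu=\kappa=\sqrt K+t^{-1/2}$;*
- *(ii) $I=[t,T]$, $\mu=\mu_2$ and $\kappa=\mu_2+t^{-1/2}$;*
- *(iii) $I=[0,T]$ and $\mu=\kappa=\mu_3$, assuming $\varphi\in C^3$.*

*Then*
$$\|\nabla u\|_I\le C\mu,\qquad [u]_{1+\alpha,I}\le C\mu^{1+\alpha}, \tag{3}$$
$$\|\nabla^2u\|_I+\|\nabla^2\psi\|_I\le C\mu^2,\qquad[\nabla\psi]_{1+\alpha,I}\le C\mu\kappa^{1+\alpha}, \tag{4}$$
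$$[\nabla^2u]_{\alpha,I}\le C\mu\kappa^{1+\alpha}\quad\text{if }\varphi\in C^3. \tag{5}$$
*The constant depends on $n,\Lambda,\alpha,U,\|\varphi''\|,\|f\|$. In (4) and (5) it also depends on $\|f'\|$, and where $\varphi\in C^3$ is assumed, on $\|\varphi'''\|$. It does not depend on $K$, $t$ or $T$.*

Section 6 checks that these two theorems imply all the linear and quasilinear Schauder estimates of [FS].

### 1.4 What is new

The proof in [FS] starts from Nash's theorem and runs Campanato's method on polylinear interpolations. It needs interior estimates on discrete cylinders, modified iteration and embedding lemmas, and a separate argument below the mesh scale. The scheme is then repeated for second differences. The proof below needs none of these, and it never distinguishes scales above and below the mesh.

The conclusions are also stronger. They hold for every $\alpha<1$, uniformly in $T$, and require at most three derivatives of $\varphi$ and $u(0)$.

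The orders $\sqrt K$ and $K$ are sharp. Take $h=1/N$ and $\varphi(u)=f(u)=u$ on $[-1,1]$. For an integer $0<m<N$, the function $u=\cos(2\pi mx_1)$ is a stationary solution with $K=4N^2\sin^2(\pi m/N)$. It has $\|\nabla^2u\|\ge K$ and, by summation by parts, $\|\nabla u\|^2\ge K/2$.

Several ideas are borrowed. From [FS] I keep the order of the steps, the use of (N) for $\nabla\psi$, and the idea of extending to negative times. Freezing coefficients in Duhamel's formula is classical; see [CHM] for a recent use. Identity (6) is a case of the Poisson Fock space isometry [LP], and (8) is a Harnack inequality of Wang's type [W].

Proposition 4 is a lattice version of a special case of the Krylov–Safonov estimate [KS]. For solutions that increase in time, Bouton, Desvillettes and Dietert [BDD] prove such an estimate in the continuum by comparison with the heat equation. Our argument needs no monotonicity and appears to be new.

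## 2. The heat semigroup

For constants $c_e=c_{-e}\in[\Lambda^{-1},\Lambda]$ let
$$L=h^{-1}\sum_{e\in E}c_e\nabla_e=-\sum_ic_{e_i}\nabla_i^*\nabla_i,\qquad P_s=\exp(sL).$$
Then $P_sF(x)=\mathbb E\,F(x+Z_s)$, where $Z_s=h\sum_e\nu_e\,e$ and the $\nu_e$ are independent Poisson variables with means $sc_e/h^2$. So $P_s$ preserves order, contracts the supremum norm and commutes with differences. Also $\mathbb E|Z_s|^2\le2n\Lambda s$.

The product rule is
$$L(F_1F_2)=F_1LF_2+F_2LF_1+\sum_ec_e\nabla_eF_1\,\nabla_eF_2.$$
With $\pi(F_1\otimes F_2)=F_1F_2$, it reads
$$L\pi=\pi\Big(L\otimes1+1\otimes L+\sum_ec_e\nabla_e\otimes\nabla_e\Big).$$
The operators in parentheses commute and act on a finite-dimensional space. Exponentiating and applying the result to $F\otimes F$ gives, in multi-index notation,
$$P_s(F^2)=\sum_{\beta\in\mathbb N_0^E}\frac{(sc)^\beta}{\beta!}\,(\nabla^\beta P_sF)^2. \tag{6}$$

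**Lemma 3.** *Let $s>0$.*

*(a) Let $0\le\gamma\le1$ and $\rho\ge0$. If $|F(y)|\le(\rho+|y-x|)^\gamma$ for all $y$, then for $k\ge0$*
$$|\nabla^kP_sF(x)|\le C(n,\Lambda,k)\,s^{-k/2}(\rho+\sqrt s)^\gamma. \tag{7}$$
*In particular, $\|\nabla^kP_sF\|\le Cs^{-k/2}\|F\|$ for every $F$.*

*(b) If $L=\Delta$, then for all $F,x,y$,*
$$(P_sF(y))^2\le\exp(|x-y|^2/s)\,P_s(F^2)(x). \tag{8}$$

*Proof.* (a) Jensen's inequality gives $P_s(F^2)(x)\le(\rho+\sqrt{2n\Lambda s})^{2\gamma}$. Now keep a single term of (6).

(b) Write $y=x+h\sum_ek_e\,e$ with integers $k_e\ge0$ and $h^2\sum_ek_e^2=|x-y|^2$. Expanding the shift $\prod_e(1+h\nabla_e)^{k_e}$ gives
$$|P_sF(y)|\le\sum_\beta\frac{(hk)^\beta}{\beta!}\,|\nabla^\beta P_sF(x)|.$$
Apply Cauchy–Schwarz and (6), noting that $\sum_\beta (hk)^{2\beta}/(s^{|\beta|}\beta!)=\exp(|x-y|^2/s)$. ∎

## 3. Proof of Theorem 1

By scaling and linearity, assume $r=1$, $t_0=0$ and $\|v\|_J+\|g\|_J=1$.

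**Step 1: freezing.** Fix $X=(t,x)$. In both cases (D) and (N), the operator $\mathcal L_{a(X)}$ acts on each component of $v$ as an operator $L=L^X$ of Section 2. For (N) this holds because $\nabla_j\Delta\chi=\Delta v_j$. Thus
$$\partial_tv=Lv+R,\qquad R=\mathcal L_{a-a(X)}v+g=\sum_e\nabla_eH_e+g,$$
where $|H_e(Y)|\le nA_0|Y-X|^\alpha|\nabla v(Y)|$. With $P_s=P^X_s=\exp(sL^X)$, Duhamel's formula is
$$v(t')=P_\ell v(t'-\ell)+\int_0^\ell P_sR(t'-s)\,ds. \tag{9}$$

Let $Y=(t',y)$ satisfy $|Y-X|\le\rho$, and let $0<s\le\min(1,t')$. Then $|(t'-s,z)-X|\le\rho+\sqrt s+|z-y|$ for all $z$. Move $\nabla_e$ outside $P_s$ and apply (7). For $0\le k\le3$ this gives
$$|\nabla^kP_sR(t'-s)(y)|\le C\big(1+\|\nabla v(t'-s)\|\big)\,s^{-(k+1)/2}(\rho+\sqrt s)^\alpha. \tag{10}$$
The contribution $Cs^{-k/2}$ of $g$ is included, since $s\le1$.

**Step 2: the gradient.** Use (9) and (10) with $Y=X$, $\rho=0$ and $k=1$. Since $x$ is arbitrary, for $0<\ell\le\min(t,1)$ we get
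$$\|\nabla v(t)\|\le\min\big\{C\ell^{-1/2},\|\nabla v(t-\ell)\|\big\}+C\ell^{\alpha/2}\big(1+\|\nabla v\|_{[t-\ell,t]}\big).$$
Let $S=\sup_{t\in J}\min(t,1)^{1/2}\|\nabla v(t)\|$, which is finite on a lattice. The choice $\ell=\varepsilon\min(t,1)$, with $\varepsilon\le\frac12$, gives
$$S\le C\varepsilon^{-1/2}+C\varepsilon^{\alpha/2}(1+S).$$
Taking $\varepsilon$ small yields $S\le C$. The choice $\ell=\min(t,\varepsilon)$ gives
$$\|\nabla v\|_J\le C\varepsilon^{-1/2}+\|\nabla v(0)\|+C\varepsilon^{\alpha/2}(1+\|\nabla v\|_J),$$
which proves (2) in the same way.

**Step 3: the Hölder seminorm.** We now know that $|v|+|\nabla v|\le C$ at times $\ge\frac12$. So it suffices to consider $X=(t,x)$ and $Y=(t',y)$ with $1\le t'\le t$ and $0<\rho=|X-Y|\le\frac12$. Put
$$Q=[t-\rho^2,t]\times\{z:|z-x|\le\rho\},\qquad t_1=t-2\rho^2,\qquad t_2=t-\tfrac12.$$
Let $w_X$ and $w_Y$ solve $\partial_tw=L^Xw$ and $\partial_tw=L^Yw$, respectively, both starting from $v(t_1)$ at time $t_1$. We need three estimates.

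*The frozen solutions are close to $v$.* Use (9) from time $t_1$. Apply (10) once with $k=0$, and then with $k=1$ at each freezing point, as in Step 2. This gives
$$\sup_Q|v-w_X|\le C\rho^{1+\alpha},\qquad|\nabla(v-w_X)(X)|+|\nabla(v-w_Y)(Y)|\le C\rho^\alpha. \tag{11}$$

*They are close to each other.* Since $L^X$ and $L^Y$ commute,
$$P^Y_s-P^X_s=\int_0^1s(L^Y-L^X)\exp\big(s(\lambda L^Y+(1-\lambda)L^X)\big)\,d\lambda .$$
By Lemma 3(a) with $k=2$, this operator has norm at most $C|a(X)-a(Y)|\le C\rho^\alpha$. Applying it to $\nabla v(t_1)$ gives
$$|\nabla(w_X-w_Y)(Y)|\le C\rho^\alpha. \tag{12}$$

*The function $w_X$ is smooth on $Q$.* Expressing $v(t_1)$ by (9) from time $t_2$, we have for $t''\in[t-\rho^2,t]$
$$w_X(t'')=P_{t''-t_2}v(t_2)+\int_{t''-t_1}^{t''-t_2}P_sR(t''-s)\,ds.$$
Here $t''-t_2\ge\frac14$ and $t''-t_1\ge\rho^2$. By (7) and (10), for $k=2,3$,
$$\sup_Q|\nabla^kw_X|\le C+C\int_{\rho^2}^\infty s^{(\alpha-k-1)/2}\,ds\le C\rho^{1+\alpha-k}.$$
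The equation for $w_X$ then gives $|\partial_tw_X|\le C\rho^{\alpha-1}$ and $|\partial_t\nabla w_X|\le C\rho^{\alpha-2}$ on $Q$. A shortest lattice path from $x$ to $y$ stays within distance $\rho$ of $x$ and has length at most $\sqrt n\rho$. Hence
$$|\nabla w_X(X)-\nabla w_X(Y)|\le C\rho^\alpha,\qquad|w_X(t,x)-w_X(t',x)|\le C\rho^{1+\alpha}.$$
By (11) and (12), the same two bounds hold for $v$. This proves (1). ∎

## 4. Hölder continuity without Nash's theorem

**Proposition 4.** *There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $\Lambda$, with the following property. If $\partial_t\psi=a(\Delta\psi+g)$ on $J=[t_0,T]$ with $\Lambda^{-1}\le a\le\Lambda$, then*
$$[\psi]_{\gamma,[t_0+1,T]}\le C(\|\psi\|_J+\|g\|_J).$$

The idea is to estimate the oscillation in time first. The maximum principle bounds it by a heat average. An energy estimate shows that this average is small somewhere nearby, and (8) spreads the gain.

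*Proof.* Let $P_s=\exp(s\Delta)$ and $G=\|g\|_J$. Fix $t_1\in[t_0+1,T]$. For $0<\ell\le1$, let $M_\ell(x)$ and $m_\ell(x)$ be the maximum and minimum of $\psi(\cdot,x)$ on $[t_1-\ell,t_1]$. Put
$$D_\ell=M_\ell-m_\ell,\qquad d(\ell)=\|D_\ell\|.$$

**Step 1: comparison.** We claim that
$$P_sm_\ell-Gs\le\psi(t)\le P_sM_\ell+Gs\qquad\text{if } s\ge0,\quad t_1-\ell+\Lambda s\le t\le t_1. \tag{13}$$
Take $G'>G$ and maximize $W(s,t,x)=\psi(t,x)-P_sM_\ell(x)-G's$ over these $(s,t)$ and all $x$. Suppose that $s>0$ at a maximum point, and put $b=1/a(t,x)\le\Lambda$. The point $(s-\delta,t-b\delta)$ is admissible for small $\delta>0$. Also $\Delta W\le0$ at the maximum. Hence
$$0\le\partial_sW+b\,\partial_tW=\Delta W+g-G'<0,$$
a contradiction. So the maximum is attained at $s=0$, where $W\le0$. Let $G'\downarrow G$, and repeat the argument for $-\psi$. This proves (13).

Since $P_s\psi(t_1)$ also lies between $P_sm_\ell$ and $P_sM_\ell$, we obtain
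$$\|\psi(t_1)-P_s\psi(t_1)\|\le d(\Lambda s)+Gs\qquad(0<s\le1/\Lambda). \tag{14}$$

In the next two steps we find $\theta,\varepsilon\in(0,\frac14]$, depending only on $n$ and $\Lambda$, such that
$$d(\theta\ell)\le(1-\varepsilon)\,d(\ell)+2G\ell. \tag{15}$$
This is trivial if $d(\ell)+G\ell=0$. Otherwise, by scaling, translation and linearity, we may assume $\ell=t_1=1$ and $d(1)+G=1$. It then suffices to show $d(\theta)\le1-\varepsilon+G$.

**Step 2: energy.** Put
$$\bar\psi=\Lambda\int_0^{1/\Lambda}P_s\psi(1)\,ds,\qquad\text{so that}\qquad\Delta\bar\psi=\Lambda\big(P_{1/\Lambda}\psi(1)-\psi(1)\big).$$
By (14), $\|\bar\psi-\psi(1)\|\le1$ and $\|\Delta\bar\psi\|\le\Lambda$. Thus $w=\psi-\bar\psi$ satisfies
$$|w|\le2,\qquad|\Delta w-\partial_tw/a|\le\Lambda+1\qquad\text{on }[0,1]. \tag{16}$$

Fix a lattice point $z$. Let $\omega$ be the probability on $h\mathbb Z^n$ proportional to $\exp(-|y-z|_1/(1+h))$. It satisfies $|\nabla_e\omega|\le2\omega$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\omega)$, and put
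$$\mathcal E(F,w)=\tfrac12\sum_e\langle\nabla_eF,\nabla_ew\rangle,\qquad p(t)=\mathcal E(w,w),\qquad q(t)=\langle\partial_tw,\partial_tw\rangle^{1/2}.$$
Summation by parts gives
$$\mathcal E(F,w)=-\langle F,\Delta w\rangle-\tfrac12\sum_e\sum_yF\,\nabla_e\omega\,\nabla_ew\le-\langle F,\Delta w\rangle+C\langle F,F\rangle^{1/2}\sqrt p .$$
With $F=w$, (16) yields $p\le C(1+q)+C\sqrt p$, hence $p\le C(1+q)$. With $F=\partial_tw$, it then yields
$$\tfrac12p'\le-\frac{q^2}\Lambda+Cq+Cq\sqrt{1+q}\le-\frac{q^2}{2\Lambda}+C.$$
Therefore
$$(t^2p)'\le-\frac{t^2q^2}\Lambda+Ctq+C\le-\frac{t^2q^2}{2\Lambda}+C,$$
and so $\int_0^1t^2q^2\,dt\le C$. For $\theta\le\frac14$ we conclude that
$$\langle D_{2\theta},1\rangle\le\int_{1-2\theta}^1q\,dt\le C\sqrt\theta. \tag{17}$$

**Step 3: decay of the oscillation.** Put $s=\theta/\Lambda$. The bound (17) holds for every centre $z$, and $P_s$ is an average of translations. Hence $\langle P_sD_{2\theta},1\rangle\le C\sqrt\theta$ as well.

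The cube $\{|y-z|_\infty\le1\}$ has $\omega$-mass at least $15^{-n}$. Indeed, in each coordinate the unnormalized weights sum to at most $3+2/h$, and at least $\max(1,1/h)$ points lie within distance $1$, each with weight at least $\frac13$.

We can therefore fix $\theta=\theta(n,\Lambda)$ so small that the cube contains a point $y$ with $P_sD_{2\theta}(y)\le\frac12$. Apply (8) to $1-D_{2\theta}$, which takes values in $[0,1]$:
$$\tfrac14\le\exp(n/s)\,\big(1-P_sD_{2\theta}(z)\big).$$
As $z$ is arbitrary, $P_sD_{2\theta}\le1-\varepsilon$ with $\varepsilon=\frac14\exp(-n/s)$. Now (13), with $2\theta$ in place of $\ell$, gives
$$d(\theta)\le\|P_sD_{2\theta}\|+2Gs\le1-\varepsilon+G.$$
This proves (15).

**Step 4: conclusion.** Return to the original scale and normalize $\|\psi\|_J+G=1$. By (15), replacing $\ell$ by $\theta\ell$ multiplies $d(\ell)+4G\ell$ by at most $1-\varepsilon$. Hence $d(\ell)\le C\ell^{\gamma/2}$, where $\gamma\in(0,1)$ is defined by $\theta^{\gamma/2}=1-\varepsilon$. Since $t_1$ is arbitrary and $\psi$ is bounded, this is the Hölder bound in time.

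For the bound in space, let $F=\psi(t_1)$, whose spatial seminorm $[F]_\gamma$ is finite on a lattice. By (14) and boundedness, $\|F-P_sF\|\le Cs^{\gamma/2}$ for all $s>0$. Applying (7) to $F-F(x)$ at each $x$ gives $\|\nabla P_sF\|\le C[F]_\gamma s^{(\gamma-1)/2}$. Thus
$$|F(x)-F(y)|\le Cs^{\gamma/2}+C[F]_\gamma\,|x-y|\,s^{(\gamma-1)/2}.$$
Taking $\sqrt s=\lambda|x-y|$ gives $[F]_\gamma\le C\lambda^\gamma+C\lambda^{\gamma-1}[F]_\gamma$. For a large fixed $\lambda$, this yields $[F]_\gamma\le C$. ∎

## 5. Proof of Theorem 2

We use the rules $\nabla_e(F_1F_2)=F_1\nabla_eF_2+(\tau_eF_2)\nabla_eF_1$ and
$$\nabla_e\Phi(F)=\nabla_eF\int_0^1\Phi'\big((1-\lambda)F+\lambda\tau_eF\big)\,d\lambda. \tag{18}$$
Iterating them shows that $\nabla^k\Phi(F)$ is a finite sum of averages of terms
$$\Phi^{(m)}(F_0)\,\nabla^{k_1}F_1\cdots\nabla^{k_m}F_m,\qquad k_i\ge1,\quad\sum_i k_i=k, \tag{19}$$
where each $F_i$ is a convex combination of translates of $F$. Subtracting a constant from $\varphi$, we assume $\varphi(u_-)=0$, so that $|\psi|\le C$.

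Write (Q) as $\partial_tu=\Delta\psi+g$. In cases (ii) and (iii), extend the solution to negative times by $u=u(0)$ and $g=-\Delta\psi(0)$. In these cases (19) gives $\|\nabla^2\psi(0)\|\le C\mu^2$. Hence $|g|\le C\mu^2$ in all three cases.

Let $J$ be $[t/2,T]$ in case (i), $[0,T]$ in case (ii), and $[-\mu^{-2},T]$ in case (iii).

**Step 1: first differences.** Put $r=1/(3\mu)$. In each case the equation holds on $J$ enlarged to the left by $3r^2$. Rescale by $r$ and translate time, so that the equation holds on $[0,T']$ with $|g|\le C$, and $J$ becomes $[3,T']$.

Since $\partial_t\psi=\varphi'(u)(\Delta\psi+g)$, Proposition 4 gives $[u]_{\gamma,[1,T']}\le\Lambda[\psi]_{\gamma,[1,T']}\le C$.

By (18), $u$ solves (D) with $a_i=\int_0^1\varphi'((1-\lambda)u+\lambda\tau_{e_i}u)\,d\lambda$. The Hölder seminorms of $a_i$ are at most $\|\varphi''\|$ times those of $u$. Theorem 1 with exponent $\gamma$ therefore bounds $\|\nabla u\|$ and $[u]_{1+\gamma}$ on $[2,T']$.

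In particular $|u(X)-u(Y)|\le C\min(1,|X-Y|)$ there, so $[u]_{\alpha,[2,T']}\le C$. Apply Theorem 1 again, now with exponent $\alpha$, and scale back:
$$[u]_{\alpha,J}\le C\mu^\alpha,\qquad\|\nabla u\|_J\le C\mu,\qquad[u]_{1+\alpha,J}\le C\mu^{1+\alpha}.$$
This proves (3). By (18) we also have
$$[\psi]_{\alpha,J}\le C\mu^\alpha,\qquad\|\nabla\psi\|_J\le C\mu,\qquad[\nabla\psi]_{\alpha,J}\le C\mu^{1+\alpha}. \tag{20}$$

**Step 2: second differences of $\psi$.** The gradient $v=(\nabla_j\psi)_j$ solves (N) on $J$, with $a=\varphi'(u)$ and source $(\nabla_j(ag))_j$. We have $[a]_{\alpha,J}\le C\mu^\alpha$ and $\|v\|_J\le C\mu$.

The source is bounded by $C\mu^3$. At positive times, $ag=K(\varphi'f)(u)$, so $|\nabla(ag)|\le CK\|\nabla u\|_J\le C\mu^3$. Negative times occur in $J$ only in case (iii). There $ag=-\varphi'(u(0))\Delta\varphi(u(0))$, and the bound follows from (19) and the product rule.

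Now (1) with $r=1/(2\kappa)$ gives
$$\|\nabla^2\psi\|_I\le C\mu\kappa,\qquad[\nabla\psi]_{1+\alpha,I}\le C\mu\kappa^{1+\alpha}.$$
In cases (i) and (iii) we have $\kappa=\mu$. In case (ii), (2) with $r=1/\mu$ gives $\|\nabla^2\psi\|_J\le C\mu^2$. This proves the bounds on $\psi$ in (4).

**Step 3: second differences of $u$.** Let $\Phi=\varphi^{-1}$. By (19), $\nabla^2u$ is a sum of averages of terms
$$\Phi'(\psi_0)\nabla^2\psi_1\qquad\text{and}\qquad\Phi''(\psi_0)\nabla\psi_1\nabla\psi_2,$$
where each $\psi_i$ obeys the same bounds as $\psi$. Hence $\|\nabla^2u\|_I\le C\mu^2$. If $\varphi\in C^3$, then $\Phi''$ is Lipschitz, and (20) and Step 2 give
$$[\nabla^2u]_{\alpha,I}\le C(\mu\kappa^{1+\alpha}+\mu^{2+\alpha})\le C\mu\kappa^{1+\alpha}.\qquad∎$$

## 6. Recovering the statements of Funaki and Sethuraman

In this section constants may depend on $T$, as they do in [FS]. Their weighted norms of order $\beta$ and weight $b$ are suprema over $t$ of $t^{(\beta+b)/2}$ times the unweighted norm on $[t,T]$. Our $[\,\cdot\,]_{1+\alpha}$ controls both their $[\,\cdot\,]_{1+\alpha}$ and their time seminorm $\langle\,\cdot\,\rangle_{1+\alpha}$.

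### The linear theorems

**Corollary 5.** *Let $v$ solve (D) or (N) on $[0,T]$, and put $\Theta=(A+1)^{1/\alpha}V+(A+1)^{-1}G$.*

*(a) Let $b\in\{0,1\}$. Suppose that $[a]_{\alpha,[t,T]}\le At^{-\alpha/2}$, $\|v(t)\|\le Vt^{-b/2}$ and $\|g(t)\|\le Gt^{-b/2}$ for $0<t\le T$. Then*
$$\|\nabla v\|_{[t,T]}\le C\,\Theta\,t^{-(1+b)/2},\qquad[v]_{1+\alpha,[t,T]}\le C(A+1)\,\Theta\,t^{-(1+\alpha+b)/2}.$$

*(b) Suppose that $[a]_\alpha\le A$, $\|v\|\le V$ and $\|g\|+\|\mathcal L_{a(0)}v(0)\|\le G$ on $[0,T]$. Then the same bounds hold on $[0,T]$, without the powers of $t$.*

*Here $C=C(n,\Lambda,\alpha,T)$.*

*Proof.* For (a), apply (1) on $[t-r^2,T]$ with $r=(t/2)^{1/2}(A+1)^{-1/\alpha}$. For (b), extend $v$ and $a$ to negative times by their initial values, with source $-\mathcal L_{a(0)}v(0)$. Then apply (1) on $[-r^2,T]$ with $r=(A+1)^{-1/\alpha}$. In both cases we may take $A_0=1$, and we use $(A+1)^{-1/\alpha}\le(A+1)^{-1}$. ∎

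Part (a) for (D) with $b=0$ is Theorem 4.1 of [FS]. For (N), it is their Theorem 5.5 when $b=1$ and their Corollary 5.6 when $b=0$.

Part (b) gives their Theorems 4.2 and 5.7. In their notation, the product rule bounds $\|\mathcal L_{a(0)}v(0)\|$ by $n(C_1+c_+)C_0=C_2$ in the first case and by $n(\mathcal C_1+c_+)\mathcal C_0$ in the second. So Theorem 5.7 holds with the smaller constants $\mathcal C_6=0$ and $\mathcal C_7=\mathcal C_0(1+\mathcal C_1)$.

### The quasilinear theorems

Take $\alpha=\sigma$ in Theorem 2. The parameters satisfy:

- in case (i), $\mu=\kappa\le CK_*t^{-1/2}$;
- in case (ii), $\mu\le2K_0$ and $\kappa\le CK_0t^{-1/2}$;
- in case (iii), $\mu=\kappa\le2\bar K_0$.

The five rows of the table in Section 1.2 therefore hold with the powers $1,\ 1+\sigma,\ 2,\ 2+\sigma,\ 2+\sigma$ of $K_*$, $K_0$ or $\bar K_0$. These are smaller than the powers in the table, and the singularities in $t$ are the same or weaker. The bounds in [FS] on $\nabla\psi$ follow from $|\nabla\psi|\le\Lambda|\nabla u|$.

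This proves their Corollaries 4.3, 4.4 and 5.8–5.10. Their second-order constants also involve $\|f'\|$, through the bound on $\nabla g$ in the proof of Corollary 5.8.

Their Proposition 6.3, a bound on $\nabla^2u$ for $C^2$ data that is doubly exponential in $K$, follows too. Apply (1) to the time-independent function $u(0)$, with $a_i=1$ and $g=-\Delta u(0)$, and optimize in $r$. This gives $\|\nabla u(0)\|^2\le C\|\nabla^2u(0)\|$. Case (ii) then yields
$$\|\nabla^2u\|_{[0,T]}\le C\big(K+\|\nabla^2u(0)\|\big).$$

### Polylinear interpolation

Some bounds in [FS] are stated for the polylinear interpolation $\tilde F$ of a lattice function $F$. It can be written as
$$\tilde F(z)=\mathbb E\,F(\hat z),\qquad\hat z=h\lfloor z/h+\eta\rfloor,$$
with $\eta$ uniform on $[0,1)^n$. So interpolation commutes with $\nabla_e$ and increases neither supremum norms nor time seminorms.

Each $\hat z_i$ is nondecreasing in $z_i$ and has mean $z_i$. Using the same $\eta$ for two points $z,z'$, we get $\mathbb E|\hat z-\hat z'|_1=|z-z'|_1$. Jensen's inequality now gives $[\tilde F]_{\alpha,I}\le C(n)[F]_{\alpha,I}$. Hence all the bounds above pass to the interpolations.
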